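\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fb}{\overline{F}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\CYB}{\mathrm{CYB}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}

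\begin{document}
\title[Simple Lie bialgebras over arbitrary fields]{Simple Lie Bialgebras over Arbitrary Fields of Characteristic Zero and Chains of Quaternion Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the non-triangular Lie bialgebra structures on any absolutely simple Lie algebra over any field of characteristic zero, for all Belavin--Drinfeld triples. The gauge classes are parametrized by Belavin--Drinfeld data together with norm classes. The norm classes that occur on a given Lie algebra form a single class for a chain equivalence generated by explicit moves of rank one. Closed formulas follow in all types over fields of cohomological dimension at most two and, for definite Lie algebras, over fields of virtual cohomological dimension at most two. For special unitary Lie algebras we determine the three kinds of Belavin--Drinfeld cohomology introduced by Alsaody and Stolin, and we find exactly when their formula in the quadratic case holds.
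\end{abstract}

\maketitle

\section{Introduction}
Lie bialgebras are the classical limits of quantum groups. By the work of Etingof and Kazhdan \cite{EK}, quantum groups over a field $F$ of characteristic zero correspond to Lie bialgebras over $F[[\hbar]]$. Their classification therefore calls for an understanding of Lie bialgebras over fields, such as $F((\hbar))$, that are not algebraically closed.

For simple Lie algebras over an algebraically closed field, the non-triangular structures were found by Belavin and Drinfeld \cite{BD}. The real case is due to Andruskiewitsch and Jancsa \cite{AJ}. For split Lie algebras, Belavin--Drinfeld cohomology was introduced in \cite{KKPS} and computed for $\sll(n,F)$ by Stolin and Pop \cite{SP}. It was related to Galois cohomology by Pianzola and Stolin \cite{PS} and, in the twisted case over $\mathbb C((t))$, by Karolinsky, Pianzola and Stolin \cite{KPS}. Alsaody and Stolin \cite{AS} took up the non-split algebras $\su(n,F,d)$, and divided the structures on them into basic, quadratic and twisted ones. Their main result classifies the quadratic structures of Drinfeld--Jimbo type over fields of cohomological dimension at most 2 and, for negative $d$, over rational function fields in at most two variables over a real closed field. They left the twisted cohomology uncomputed. Later, Alsaody and Pianzola \cite{AP} formulated the problem for split and non-split algebras alike in terms of descent, and solved it for Drinfeld--Jimbo Lie bialgebras over fields of characteristic zero.

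Here we impose no condition on the field, the Dynkin type, the form of the Lie algebra or the Belavin--Drinfeld triple. A non-triangular structure on an absolutely simple $F$-Lie algebra $\g$ has an invariant $c\in F^*$, which we call its modulus. Put $L=F(\sqrt c)$. Our main result, Theorem \ref{Tmain}, says that structures of modulus $c$ exist if and only if $\g_L$ is quasi-split, and that their gauge classes are then in bijection with
\[\bigsqcup_{(\tau,s)} A(\g,c)\times\bigl(F^*/N(L^*)\bigr)^{e(\tau)}.\]
The union runs over the Belavin--Drinfeld data $(\tau,s)$ that satisfy an explicit symmetry condition, and $e(\tau)$ counts certain strings of $\tau$. The set $A(\g,c)$ does not depend on $(\tau,s)$. It consists of labellings of the Dynkin diagram by norm classes, and all its elements are obtained from any one of them by a fixed sequence of elementary moves, no longer than the number of positive roots. A typical move multiplies some neighbours of a node by a reduced norm of the quaternion algebra attached to that node. As a consequence, the closed formulas of \cite{AS} extend to all types and all triples. For a Lie algebra of type $E_8$ over a field of cohomological dimension at most 2, for instance, $A(\g,c)$ is either empty or equal to $(F^*/N(L^*))^8$.

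Several ingredients have precedents. The descent argument follows the point of view of \cite{PS,KPS,AP}, and we claim no novelty for its Drinfeld--Jimbo case. For $\sll(n,F)$ the exponent $e(\tau)$ appears in \cite{SP}. The description of groups split by a quadratic extension through norm classes, and the idea of changing these by modifications of rank one, go back to Weisfeiler \cite{We}. In type $A$ our moves are Witt's chain equivalence, and over $\mathbb R$ they become the Reeder puzzles of \cite{BE}. In cohomological dimension 2, vanishing theorems for cohomology classes coming from tori of the kind used here are due to Gille \cite{Gi}. As in the works cited above, we do not classify triangular structures, which amounts to classifying quasi-Frobenius subalgebras; we only describe them when $\g$ is anisotropic.

Section 2 recalls the Belavin--Drinfeld list and its symmetries. In Section 3 we carry out the descent and reduce the classification to the set $A(\g,c)$. This set is determined in Section 4, where the main theorem is proved. Section 5 derives closed formulas over special fields. In Section 6 we return to special unitary Lie algebras and treat the basic, quadratic and twisted cases in turn.

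\section{Preliminaries}
\subsection{Lie Bialgebras and $r$-Matrices}
Throughout, $F$ is a field of characteristic zero, $\cG=\Gal(\fb/F)$, and $\g$ is a finite-dimensional absolutely simple Lie algebra over $F$ with adjoint group $G$. Two Lie bialgebra structures on $\g$ are \emph{gauge equivalent} if they lie in one $G(F)$-orbit. We write $\kappa$ for the Killing form, $\Omega$ for the corresponding Casimir tensor, and $x\wedge y=x\otimes y-y\otimes x$.

We recall some standard facts \cite{ES}. Every Lie bialgebra structure on $\g$ is the coboundary of a unique $\Lambda\in\wedge^2\g$, and we identify it with $\Lambda$. The tensors that occur are those for which
\[\CYB(\Lambda)=[\Lambda_{12},\Lambda_{13}]+[\Lambda_{12},\Lambda_{23}]+[\Lambda_{13},\Lambda_{23}]\]
is $\g$-invariant. The invariants in $\wedge^3\g$ form the line spanned by $\CYB(\Omega)$, so
\[\CYB(\Lambda)=-\tfrac c4\,\CYB(\Omega)\]
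for a unique $c\in F$, the \emph{modulus} of $\Lambda$. The structure is triangular precisely when $c=0$. If $\lambda^2=c\neq0$, then $r=\lambda^{-1}\Lambda+\frac12\Omega$ satisfies $\CYB(r)=0$ and $r+r^{21}=\Omega$.

From now on we fix $c\in F^*$ and a square root $\lambda\in\fb$. Put $L=F(\lambda)$ and $\cG_L=\Gal(\fb/L)$, and define $\epsilon:\cG\to\{\pm1\}$ by $\sigma(\lambda)=\epsilon(\sigma)\lambda$. For a commutative $F$-algebra $R$, we denote by $N:R\otimes L\to R$ the norm of $L/F$. If $L=F$, this is the identity map.

\subsection{Belavin--Drinfeld Quadruples}
Let $\s=\n_-\oplus\h\oplus\n_+$ be the simple Lie algebra over $\fb$ of the same type as $\g$, and put $\bo_\pm=\h\oplus\n_\pm$. Let $\Gamma$ be the set of simple roots, and let $e_\alpha,f_\alpha,h_\alpha$ ($\alpha\in\Gamma$) be Chevalley generators. The group $\cG$ acts semilinearly on $\s$, fixing the generators. We use the following automorphisms of $\s$.
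\begin{itemize}
\item The torus $H=(\fb^*)^\Gamma$ acts by $te_\alpha=t_\alpha e_\alpha$ and $tf_\alpha=t_\alpha^{-1}f_\alpha$.
\item The group $\Aut(\Gamma)$ of diagram automorphisms permutes the generators.
\item The involution $\omega$ interchanges $e_\alpha$ and $f_\alpha$ for each $\alpha$.
\end{itemize}
The involution $\omega$ inverts $H$ and commutes with $\Aut(\Gamma)$. Its class modulo inner automorphisms is the central element $\iota=-w_0$ of $\Aut(\Gamma)$, where $w_0$ is the longest element of the Weyl group.

An \emph{admissible triple} is an isometric bijection $\tau:\Gamma_1\to\Gamma_2$ between subsets of $\Gamma$ such that each $\alpha\in\Gamma_1$ leaves $\Gamma_1$ under some power of $\tau$. It is \emph{trivial} if $\Gamma_1=\emptyset$; otherwise $\Gamma_1\ne\Gamma_2$. The \emph{strings} of $\tau$ are the classes, singletons included, of the equivalence relation on $\Gamma$ generated by $\alpha\sim\tau\alpha$. We put
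\[C_\tau=\{t\in H: t\text{ is constant on each string}\}.\]
A \emph{quadruple} $Q=(\tau,s)$ consists of an admissible triple and a tensor $s\in\wedge^2\h$ such that
\[(\tau\alpha\otimes1+1\otimes\alpha)(s+\tfrac12\Omega_0)=0\qquad(\alpha\in\Gamma_1),\]
where $\Omega_0$ is the Cartan part of $\Omega$. For a given $\tau$, these $s$ form an affine space of dimension $\binom{|\Gamma\setminus\Gamma_1|}{2}$ \cite{BD}.

Let $\theta$ be the endomorphism of each of the Lie algebras $\n_\pm$ that sends $e_\alpha$ to $e_{\tau\alpha}$ and $f_\alpha$ to $f_{\tau\alpha}$ for $\alpha\in\Gamma_1$, and kills the other generators. It is nilpotent. With $\kappa$-dual bases $(x_i)$ of $\n_+$ and $(y_i)$ of $\n_-$, set
\[\Lambda_Q=s+\tfrac12\sum_i x_i\wedge y_i+\sum_{k\ge1}\sum_i x_i\wedge\theta^ky_i.\]

\begin{Thm}[Belavin--Drinfeld \cite{BD}]\label{TBD}
The solutions $r\in\s\otimes\s$ of $\CYB(r)=0$ and $r+r^{21}=\Omega$ are the images of the tensors $\Lambda_Q+\frac12\Omega$ under automorphisms of $\s$.
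\end{Thm}

For $\pi\in\Aut(\Gamma)$ we put $\pi Q=(\pi\tau\pi^{-1},\pi s)$, and we put $Q^{\mathrm{op}}=(\tau^{-1},-s)$. These are again quadruples. The next lemma is essentially known \cite{KKPS,KPS,AP}; we prove it in the form needed.

\begin{Lma}\label{Lrigid}
Let $Q=(\tau,s)$ and $Q'=(\tau',s')$ be quadruples.
\begin{enumerate}
\item We have $\pi\Lambda_Q=\Lambda_{\pi Q}$ and $\omega\Lambda_Q=-\Lambda_{Q^{\mathrm{op}}}$.
\item An automorphism of $\s$ maps $\Lambda_Q$ to $\Lambda_{Q'}$ if and only if it has the form $t\pi$ with $\pi\in\Aut(\Gamma)$, $\pi Q=Q'$ and $t\in C_{\tau'}$.
\end{enumerate}
\end{Lma}

\begin{proof}
The first identity is clear. Let $\check\theta$ be the map associated with $\tau^{-1}$. Since $\tau$ is an isometry, $\check\theta|_{\n_+}$ is the $\kappa$-transpose of $\theta|_{\n_-}$, and similarly with the signs reversed. Hence
\[\omega\Bigl(\sum_i x_i\wedge\theta^ky_i\Bigr)=\sum_i y_i\wedge\theta^kx_i=-\sum_i x_i\wedge\check\theta^ky_i\]
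for all $k\geq0$. As $\omega$ fixes $s$, this proves (1).

Write $\Lambda_Q+\frac12\Omega=\sum a_j\otimes b_j$ and define $\Phi_Q(v)=\sum\kappa(a_j,v)b_j$. This operator preserves $\h$. On $\n_+$ it is the nilpotent operator $-\sum_{k\ge1}\check\theta^k$, and on $\n_-$ it is the unipotent operator $(1-\theta)^{-1}$. Its generalized eigenspace for $0$ therefore lies between $\n_+$ and $\bo_+$, so the ad-nilpotent elements of that space form $\n_+$. The eigenvalue $1$ determines $\n_-$ in the same way.

An automorphism that maps $\Lambda_Q$ to $\Lambda_{Q'}$ conjugates $\Phi_Q$ to $\Phi_{Q'}$. It thus preserves $\n_+$ and $\n_-$, and so equals $t\pi$ for some $t\in H$ and $\pi\in\Aut(\Gamma)$. By (1) we may assume that $\pi=1$. Comparing components in $\wedge^2\h$ gives $s=s'$. Restricting to $\n_-$ gives $t\theta t^{-1}=\theta'$, where $\theta'$ belongs to $\tau'$. Evaluated on the $f_\alpha$, this says that $\tau=\tau'$ and $t\in C_\tau$. Conversely, an element of $C_\tau$ commutes with $\theta$ and hence fixes $\Lambda_Q$.
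\end{proof}

In particular, inner automorphisms suffice in Theorem \ref{TBD}.

\section{Galois Descent}
\subsection{A Family of Forms}
We fix an orbit of isomorphisms $\g\otimes\fb\to\s$ under the inner automorphisms of $\s$, and call its members \emph{marked}. A marked isomorphism $\phi$ transports the Galois action on $\g\otimes\fb$ to an action $\sigma\mapsto z_\sigma\sigma$ on $\s$, with $z_\sigma\in\Aut(\s)$. The outer class of $z_\sigma$ does not depend on $\phi$. It defines a homomorphism $\rho_\g:\cG\to\Aut(\Gamma)$, the usual $*$-action. We modify it by setting
\[\rho(\sigma)=\begin{cases}\rho_\g(\sigma)&\text{if }\sigma\in\cG_L,\\ \iota\rho_\g(\sigma)&\text{otherwise,}\end{cases}
\qquad
\omega_\sigma=\begin{cases}1&\text{if }\sigma\in\cG_L,\\ \omega&\text{otherwise.}\end{cases}\]
Then $\rho$ is a homomorphism. We write $\sigma_\rho$ for the semilinear automorphism $\rho(\sigma)\circ\sigma$ of $\s$. Consider the \'etale $F$-algebra
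\[E=\{x\in\fb^{\,\Gamma}: x_{\rho(\sigma)\alpha}=\sigma(x_\alpha)\text{ for all }\sigma\in\cG,\ \alpha\in\Gamma\}=\prod_OE_O.\]
Here $O$ runs over the $\rho(\cG)$-orbits in $\Gamma$, and $E_O$ is a field of degree $|O|\le3$ over $F$. If $\rho(\cG)$ permutes the strings of $\tau$, let $E_\tau\subseteq E$ be the subalgebra of elements that are constant on strings. We put
\[A=E^*/N((E\otimes L)^*)=\prod_OA_O,\qquad A_\tau=E_\tau^*/N((E_\tau\otimes L)^*).\]
These groups are killed by $2$, and they are trivial if $L=F$.

An element $a\in E^*\subset H$ commutes with every $\sigma_\rho$ and satisfies $(a\omega)^2=1$. Hence
\[\sigma_a=\sigma_\rho\quad(\sigma\in\cG_L),\qquad \sigma_a=a\omega\sigma_\rho\quad(\sigma\notin\cG_L)\]
defines a semilinear action of $\cG$ on $\s$. Its fixed points form an $F$-Lie algebra $\s_a$. Explicitly, when $L\neq F$, one takes the quasi-split algebra fixed by all $\sigma_\rho$ and multiplies the $(-1)$-eigenspace of $a\omega$ by $\lambda$. We write $\g\simeq\s_a$ if some marked isomorphism maps $\g$ onto $\s_a$, and $\s_b\simeq\s_a$ if some inner automorphism of $\s$ maps $\s_b$ onto $\s_a$.

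\begin{Lma}\label{L90}
Assume that $\rho(\cG)$ permutes the strings of $\tau$. Every continuous action of $\cG$ on $\s$ of the form $\sigma\mapsto t_\sigma\omega_\sigma\sigma_\rho$ with $t_\sigma\in C_\tau$ is $C_\tau$-conjugate to $\sigma\mapsto\sigma_a$ for some $a\in E_\tau^*$. Two elements of $E_\tau^*$ give $C_\tau$-conjugate actions if and only if they have the same class in $A_\tau$.
\end{Lma}

\begin{proof}
Put ${}^\sigma t=\sigma_\rho t\sigma_\rho^{-1}$. With this action $C_\tau$ is the torus $R_{E_\tau/F}\mathbb G_m$. The restriction of $(t_\sigma)$ to $\cG_L$ is a cocycle, so by Shapiro's lemma and Hilbert's Theorem 90 we may conjugate to get $t_\eta=1$ for all $\eta\in\cG_L$. If $L=F$, we are done.

Otherwise let $\sigma\notin\cG_L$. The identities $t_{\sigma\eta}=t_\sigma$ and $t_{\eta\sigma}={}^\eta t_\sigma$ show that $a=t_\sigma$ is independent of $\sigma$ and fixed by $\cG_L$. Moreover $1=t_{\sigma^2}=a({}^\sigma a)^{-1}$, so $a\in E_\tau^*$. Conjugation by $t\in C_\tau$ preserves this normal form precisely when $t$ is fixed by $\cG_L$, that is, when $t\in(E_\tau\otimes L)^*$. It then replaces $a$ by $at\,{}^\sigma t=aN(t)$.
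\end{proof}

Taking $\tau$ trivial, we see that $\s_a$ depends, up to $\simeq$, only on the class $[a]\in A$. We may therefore define
\[A(\g,c)=\{[a]\in A:\g\simeq\s_a\}.\]

\begin{Prp}\label{Pexist}
The set $A(\g,c)$ is non-empty if and only if $\g_L$ is quasi-split.
\end{Prp}

\begin{proof}
The Borel subalgebra $\bo_+$ is stable under $\sigma_a$ for $\sigma\in\cG_L$, so $\s_a\otimes L$ is quasi-split. Conversely, let $\g_L$ be quasi-split. If $L=F$, choose a marked $\phi$ that takes an $F$-defined Borel subalgebra and an $F$-defined Cartan subalgebra in it to $\bo_+$ and $\h$.

If $L\ne F$, the variety of Borel subalgebras of $\g_L$ is $L$-rational, so its Weil restriction to $F$ is $F$-rational. Over $\fb$ the latter is the variety of pairs of Borel subalgebras, in which the opposite pairs form a non-empty open subset. As $F$ is infinite, there is a Borel subalgebra $\bo\subset\g_L$ opposite to its Galois conjugate $\overline\bo$. Choose a marked $\phi$ that takes $\bo$ and $\overline\bo$ to $\bo_+$ and $\bo_-$.

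In both cases $z_\sigma\omega_\sigma$ preserves $\bo_+$ and $\bo_-$ and has outer class $\rho(\sigma)$. Hence it lies in $H\rho(\sigma)$, and Lemma \ref{L90} applies with $\tau$ trivial.
\end{proof}

\subsection{Descent of Lie Bialgebra Structures}

\begin{Def}
A triple $\tau$ is \emph{compatible} with $(\g,c)$ if $\rho(\sigma)\tau\rho(\sigma)^{-1}=\tau^{\epsilon(\sigma)}$ for all $\sigma\in\cG$. A quadruple $(\tau,s)$ is \emph{compatible} if in addition $\sigma_\rho(s)=\epsilon(\sigma)s$ for all $\sigma\in\cG$. We denote by $e(\tau)$ the number of $\rho(\cG)$-stable strings of $\tau$ of even cardinality.
\end{Def}

If $\tau$ is compatible, the affine space of all $s$ that belong to $\tau$ is stable under the semilinear action $s\mapsto\epsilon(\sigma)\sigma_\rho(s)$. By Galois descent, the compatible $s$ thus form a non-empty affine space over $F$ of dimension $\binom{|\Gamma\setminus\Gamma_1|}{2}$.

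\begin{Prp}\label{Pdescent}
The gauge classes of structures of modulus $c$ on $\g$ are in bijection with the pairs $(Q,[a])$, where $Q=(\tau,s)$ is compatible and $[a]\in A_\tau$ has its image in $A(\g,c)$. The class attached to $(Q,[a])$ is that of $\phi^{-1}(\lambda\Lambda_Q)$, for any marked $\phi$ that maps $\g$ onto $\s_a$.
\end{Prp}

\begin{proof}
If $Q$ is compatible and $a\in E_\tau^*$, then $\lambda\Lambda_Q$ is fixed by every $\sigma_a$, by Lemma \ref{Lrigid}. So it is a structure of modulus $c$ on $\s_a$.

Conversely, let $\Lambda$ be a structure of modulus $c$ on $\g$. By Theorem \ref{TBD}, there is a marked $\phi$ with $\phi(\Lambda)=\lambda\Lambda_Q$ for some $Q=(\tau,s)$. This tensor is fixed by $z_\sigma\sigma$, which by Lemma \ref{Lrigid}(1) means that
\[z_\sigma\omega_\sigma\,\Lambda_{(\tau^{\epsilon(\sigma)},\,\epsilon(\sigma)\sigma(s))}=\Lambda_Q.\]
The outer class of $z_\sigma\omega_\sigma$ is $\rho(\sigma)$. Lemma \ref{Lrigid}(2) now shows that $Q$ is compatible and that $z_\sigma\in C_\tau\omega_\sigma\rho(\sigma)$. By Lemma \ref{L90}, we can compose $\phi$ with an element of $C_\tau$ so that $\phi(\g)=\s_a$ with $a\in E_\tau^*$. This does not change $\phi(\Lambda)$.

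Finally, $(Q,a)$ and $(Q',a')$ give gauge equivalent structures if and only if some inner automorphism maps $\s_a$ onto $\s_{a'}$ and $\Lambda_Q$ to $\Lambda_{Q'}$. By Lemma \ref{Lrigid}(2), this requires that $Q=Q'$ and that the automorphism lie in $C_\tau$. By Lemma \ref{L90}, such an automorphism exists if and only if $[a]=[a']$ in $A_\tau$.
\end{proof}

We call $Q$ the \emph{type} of the structure. It remains to compare $A_\tau$ with $A$.

\begin{Lma}\label{Lstrings}
Let $\tau$ be compatible.
\begin{enumerate}
\item If $L\ne F$ and $\tau$ is non-trivial, then $\rho$ has kernel $\cG_L$.
\item There is an isomorphism $A_\tau\to A\times(F^*/N(L^*))^{e(\tau)}$ whose first component is the natural map.
\end{enumerate}
\end{Lma}

\begin{proof}
If $L=F$ or $\tau$ is trivial, there is nothing to prove. Otherwise $\tau\ne\tau^{-1}$, so $\epsilon$ factors non-trivially through $\rho(\cG)$. Thus $\rho(\cG)$ either has order 2 or is the full symmetry group of $D_4$. In the second case $\Gamma_1$ and $\Gamma_2$ are stable under an element of order 3, whose orbits have sizes 1 and 3. Having the same cardinality, they are then equal, which is impossible. Hence $\rho(\cG)=\{1,\pi\}$ with $\pi\tau\pi=\tau^{-1}$, and (1) follows.

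The algebra $E$ therefore has a factor $F$ for each $\pi$-fixed root, and $E_\tau$ has a factor $F$ for each $\pi$-stable string. All other factors are isomorphic to $L$ and contribute nothing to $A$ or $A_\tau$. Now $\pi$ reverses each stable string. Such a string thus contains exactly one fixed root if its cardinality is odd, and none if it is even. Since every fixed root lies in a stable string, (2) follows.
\end{proof}

\begin{Rk}\label{Riso}
Composing the marked isomorphisms with $\pi\in\Aut(\Gamma)$ replaces $(\rho,Q,a)$ by $(\pi\rho\pi^{-1},\pi Q,\pi a)$. So, when $\g$ is allowed to vary, the non-triangular Lie bialgebras with diagram $\Gamma$ are classified up to isomorphism by the data $(c,\rho,Q,[a])$ modulo $\Aut(\Gamma)$. Here $\rho:\cG\to\Aut(\Gamma)$ is any continuous homomorphism, $Q$ is compatible, and $[a]$ is any element of $A_\tau$.
\end{Rk}

\section{Chains of Quaternion Algebras}
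We now decide when $\s_a\simeq\s_b$. Since $A$ is trivial when $L=F$, we assume that $L\ne F$, except in Section \ref{Smain}. The conjugation of $L/F$ is denoted by a bar.

\subsection{Diagonal Cocycles}
Let $\bG$ be the simply connected quasi-split $F$-group defined by the action $\sigma\mapsto\sigma_\rho$. Let $T$, $B=TU$ and $B^-=TU^-$ be the subgroups that correspond to $\h$, $\bo_+$ and $\bo_-$. The simple coroots identify $T(F)$ with $E^*$ and $T(L)$ with $(E\otimes L)^*$. The adjoint map $T\to H$ is then
\[\nu(u)_\beta=\prod_{\alpha\in\Gamma}u_\alpha^{\langle\beta,\alpha^\vee\rangle}.\]
It induces an endomorphism $\nu$ of $A$. For an orbit $O$, let $\bG_O$ be the $F$-subgroup generated by the root groups of $\pm\alpha$, $\alpha\in O$. It is simply connected, and $(T\cap\bG_O)(F)=E_O^*$.

Fix $a\in E^*$. The elements $\sigma_a$ with $\sigma\notin\cG_L$ all induce the same involution $\gamma_a$ on $\bG(L)$. Its fixed group is $\bG_a(F)$, where $\bG_a$ is the simply connected group with Lie algebra $\s_a$. Put $x^*=\gamma_a(x)^{-1}$. This anti-involution interchanges $U(L)$ and $U^-(L)$, preserves each $\bG_O(L)$, and satisfies $t^*=\overline t$ on $T(L)$.

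If $x^*x$ lies in $T(L)$, then it lies in $E^*$, being fixed by $*$. Such elements $x$ generalize the diagonal cocycles of \cite{AS}. We define
\begin{align*}
D(a)&=\{[x^*x]: x\in\bG(L),\ x^*x\in T(L)\}\subseteq A,\\
D_O(a)&=\{[x^*x]: x\in\bG_O(L),\ x^*x\in T(L)\}\subseteq A_O.
\end{align*}
Multiplying $x$ on the right by $t\in T(L)$ multiplies $x^*x$ by $N(t)$. So every representative of a class in $D(a)$ has the form $x^*x$. Since $t\gamma_at^{-1}=\gamma_{aN(t)}$ for $t\in(E\otimes L)^*\subset H$, both sets depend only on $[a]$.

Suppose that $x^*x$ lies in the big cell, say $x^*x=n^-tn$ with $n^-\in U^-(L)$, $t\in T(L)$ and $n\in U(L)$. Uniqueness of this decomposition gives $n^-=n^*$, so that
\begin{equation}\label{gauss}
(xn^{-1})^*(xn^{-1})=t.
\end{equation}
The same holds inside $\bG_O$.

\begin{Lma}\label{LD}
Let $a,b\in E^*$.
\begin{enumerate}
\item We have $\s_b\simeq\s_a$ if and only if $[b]\in[a]\nu(D(a))$.
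\item If $u\in D(a)$, then $D(a)=uD(a\nu(u))$.
\end{enumerate}
\end{Lma}

\begin{proof}
The two Galois actions agree on $\cG_L$. Thus $\s_b\simeq\s_a$ if and only if $y^{-1}\gamma_ay=\gamma_b$ for some $L$-point $y$ of the adjoint group of $\bG$. The $L$-defined pairs consisting of a Borel subgroup and a maximal torus in it are conjugate under $\bG(L)$ \cite[\S20]{Bo}. Hence $y=\Ad(x)t$ with $x\in\bG(L)$ and $t\in(E\otimes L)^*\subset H$. The factor $t$ changes $b$ by a norm, while
\[\Ad(x)^{-1}\gamma_a\Ad(x)=\Ad(x^*x)^{-1}\gamma_a.\]
The right side has the form $\gamma_{b'}$ if and only if $x^*x\in T(L)$, and then $b'=a\nu(x^*x)^{-1}$. As $A$ is killed by 2, this proves (1).

For (2), represent $u$ by $t=x^*x$, and let $\dagger$ be the anti-involution attached to $a\nu(t)^{-1}$. Then $y^\dagger=t^{-1}y^*t$, and therefore
\begin{equation}\label{trans}
(xy)^*(xy)=y^*ty=t\,y^\dagger y
\end{equation}
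for every $y\in\bG(L)$. The claim follows.
\end{proof}

\subsection{Moves of Rank One}
An orbit $O$ contains no two adjacent nodes, unless it is the middle pair of a diagram of type $A_{2m}$. In either case $D_O(a)$ is given by an explicit formula.

\begin{Prp}\label{Pone}
Let $a_O\in E_O^*$ be the component of $a$.
\begin{enumerate}
\item If $O$ contains no adjacent nodes, then $D_O(a)$ consists of the classes of the non-zero elements
\[N(p)-a_ON(q),\qquad p,q\in E_O\otimes L,\]
that is, of the non-zero reduced norms of the quaternion algebra $(c,a_O)_{E_O}$.
\item If $O$ is a pair of adjacent nodes, let $z\mapsto z'$ be the conjugation of $E_O/F$, extended $L$-linearly. Then $D_O(a)$ consists of the classes of the non-zero elements
\[N(p)-a_ON(q)+a_Oa_O'N(r),\qquad p,q,r\in E_O\otimes L,\quad pr'+p'r=qq'.\]
\end{enumerate}
\end{Prp}

\begin{proof}
If $E_O\otimes L$ is not a field, then $A_O$ is trivial and so is the claim. Assume that it is a field. In case (1) we have $\bG_O(L)=\SL_2(E_O\otimes L)$, and we put $\Theta=\diag(1,-a_O)$. In case (2) we have
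\[\bG_O(L)=\{x\in\SL_3(E_O\otimes L): x'^{\,T}Sx=S\},\qquad S=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix},\]
and we put $\Theta=\diag(1,-a_O,a_Oa_O')$.

In both cases $a\omega$ acts on the Lie algebra by $X\mapsto-\Theta^{-1}X^T\Theta$, as one checks on the Chevalley generators. Hence $x^*=\Theta^{-1}\overline x^{\,T}\Theta$. The upper left entry of $x^*x$ is therefore the displayed expression, evaluated at the first column of $x$.

An element of $\bG_O(L)$ lies in the big cell if and only if its upper left entry is non-zero. That entry is then the element of $(E_O\otimes L)^*$ that corresponds to its $T$-component. By \eqref{gauss}, it remains to identify the possible first columns. In case (1) they are all non-zero vectors. In case (2) they are all non-zero $S$-isotropic vectors, by Witt's theorem; the determinant is made equal to 1 by rescaling the middle column.
\end{proof}

\begin{Def}
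An \emph{elementary move at $O$} replaces $[a]\in A$ by $[a]\nu(u)$ for some $u\in D_O(a)$.
\end{Def}

For example, let $\rho$ be trivial, so that $[a]$ is a labelling of $\Gamma$ by elements of $F^*/N(L^*)$. A move at $\alpha$ takes a non-zero reduced norm $u$ of $(c,a_\alpha)_F$, and multiplies by $u$ the labels of all $\beta$ for which $\langle\beta,\alpha^\vee\rangle$ is odd.

\subsection{The Chain Theorem}
Let $w_O$ be the longest element of the Weyl group of $\bG_O$. The $w_O$ are the simple reflections of the relative Weyl group of $\bG$. Fix a reduced expression $w_0=w_{O_1}\cdots w_{O_k}$ in that group. The absolute lengths of the factors add up to the length of $w_0$, so $k$ is at most the number of positive roots. We refer to \cite[\S21]{Bo} for these facts and for the relative Bruhat decomposition.

\begin{Thm}\label{Tchain}
For every $a\in E^*$,
\[D(a)=\bigl\{u_1\cdots u_k:\ u_j\in D_{O_j}\bigl(a\nu(u_1\cdots u_{j-1})\bigr)\text{ for }1\le j\le k\bigr\}.\]
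\end{Thm}

\begin{proof}
The right side is contained in $D(a)$ by Lemma \ref{LD}(2). For the converse, let $x\in\bG(L)$ satisfy $x^*x\in T(L)$. We first move $x$ into general position and then factor it.

\emph{Step 1.} Choose representatives $\dot w_j\in\bG_{O_j}(F)$ of the $w_{O_j}$. For $v_i\in U\cap\bG_{O_i}$, put
\[p_j=v_1\dot w_1\cdots v_j\dot w_j.\]
The map $(v_1,\ldots,v_k)\mapsto p_kB$ is an isomorphism of $\prod_i(U\cap\bG_{O_i})$ onto the open Bruhat cell of $\bG/B$. Thus the Weil restriction of this product from $L$ to $F$ is an open subvariety of $\mathcal B=R_{L/F}(\bG/B)_L$. Let $\mathcal U$ be the open subset of it on which $p_j^*p_j$ lies in the big cell $U^-TU$ for every $j$.

The set $\mathcal U$ is not empty. Indeed, if all $v_i=1$, then $p_j$ is an $F$-point of the normalizer of $T$. Since $a\omega$ acts trivially on the Weyl group, $p_j^*p_j$ then lies in $T$.

\emph{Step 2.} The group $\bG_a\subset R_{L/F}\bG_L$ acts on $\mathcal B$. Since $\gamma_a(x)=x(x^*x)^{-1}\in xT$, the Galois conjugate of $xBx^{-1}$ with respect to $\bG_a$ is the opposite Borel subgroup $xB^-x^{-1}$. The stabilizer of $xB$ in $\bG_a$ is therefore a maximal torus, and by counting dimensions the orbit of $xB$ is dense in $\mathcal B$. As $\bG_a(F)$ is Zariski dense in $\bG_a$ \cite[18.3]{Bo}, there is $g\in\bG_a(F)$ with $gxB\in\mathcal U$. We have $(gx)^*(gx)=x^*x$. So we may assume that $x\in p_kB(L)$, where the $v_i$ are $L$-points and every $p_j^*p_j$ lies in the big cell.

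\emph{Step 3.} By \eqref{gauss}, there are $x_j\in p_jU(L)$ such that $t_j=x_j^*x_j$ lies in $E^*$. Put $x_0=t_0=1$. Fix $j\ge1$, and let $P$ and $P^-$ be the opposite parabolic subgroups generated by $\bG_{O_j}$ together with $B$ and $B^-$, respectively. The element $y=x_{j-1}^{-1}x_j$ lies in $P(L)$ and satisfies $y^*t_{j-1}y=t_j$. Hence
\[y=t_{j-1}^{-1}\gamma_a(y)t_j\in P^-(L).\]
Now $P\cap P^-$ is the semidirect product of $\bG_{O_j}$ and the subtorus of $T$ generated by the remaining simple coroots. So $y=y_1z$ with $y_1\in\bG_{O_j}(L)$ and $z\in T(L)$. Let $\dagger$ be the anti-involution attached to $a\nu(t_{j-1})^{-1}$. As in \eqref{trans},
\[y_1^\dagger y_1=t_{j-1}^{-1}y_1^*t_{j-1}y_1=t_{j-1}^{-1}t_jN(z)^{-1}.\]
Thus $u_j=[t_{j-1}^{-1}t_j]$ belongs to $D_{O_j}(a\nu(t_{j-1}))$, and $[t_j]=u_1\cdots u_j$.

Finally, $x=x_kb$ with $b\in B(L)$. Comparing $T$-components in $x^*x=b^*t_kb$ gives $[x^*x]=[t_k]=u_1\cdots u_k$.
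\end{proof}

\subsection{The Classification}\label{Smain}
Combining Propositions \ref{Pexist} and \ref{Pdescent}, Lemmas \ref{Lstrings} and \ref{LD}, and Theorem \ref{Tchain}, we obtain the main result.

\begin{Thm}\label{Tmain}
Let $\g$ be an absolutely simple Lie algebra over a field $F$ of characteristic zero. Let $c\in F^*$ and $L=F(\sqrt c)$.
\begin{enumerate}
\item The algebra $\g$ carries a Lie bialgebra structure of modulus $c$ if and only if $\g_L$ is quasi-split. In particular, it carries a non-triangular structure if and only if it is quasi-split over an extension of degree at most $2$.
\item If $\g_L$ is quasi-split, the types that occur are exactly the compatible quadruples. The gauge classes of modulus $c$ and type $(\tau,s)$ are in bijection with
\[A(\g,c)\times\bigl(F^*/N(L^*)\bigr)^{e(\tau)}.\]
\item If $\g_L$ is quasi-split and $L=F$, this set has one element. If $L\ne F$ and $[a]$ is any element of $A(\g,c)$, then $A(\g,c)$ consists of the classes obtained from $[a]$ by successive elementary moves at $O_1,\ldots,O_k$. These moves are given by Proposition \ref{Pone}.
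\end{enumerate}
\end{Thm}

For anisotropic algebras the triangular structures can be described too, as is familiar for compact real forms.

\begin{Cor}
Let $\g$ be anisotropic. Then every non-triangular structure on $\g$ has non-square modulus and trivial triple. The triangular structures are the elements of the spaces $\wedge^2\mathfrak t$, where $\mathfrak t$ runs over the Cartan subalgebras of $\g$.
\end{Cor}

\begin{proof}
The modulus is not a square, because $\g$ is not quasi-split. If the triple were non-trivial, then $\rho(\cG)=\{1,\pi\}$ and $\rho$ would have kernel $\cG_L$, by Lemma \ref{Lstrings}. For $\pi\alpha\ne\alpha$, the element $h_\alpha-h_{\pi\alpha}$ would lie in $\s_a$ and have rational eigenvalues, contrary to anisotropy.

Let $\Lambda$ be triangular. The smallest subspace $\mathfrak f$ with $\Lambda\in\wedge^2\mathfrak f$ is a subalgebra that carries a non-degenerate 2-cocycle \cite{ES}. Since $\g$ has no non-zero nilpotent elements, $[\mathfrak f,\mathrm{rad}\,\mathfrak f]=0$, so $\mathfrak f$ is reductive. The cocycle pairs the centre trivially with $[\mathfrak f,\mathfrak f]$, and by Whitehead's lemma it is degenerate on $[\mathfrak f,\mathfrak f]$ unless this algebra is zero. So $\mathfrak f$ is abelian. It consists of semisimple elements and hence lies in a Cartan subalgebra. The converse is clear.
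\end{proof}

\section{Classification over Fields of Small Dimension}
We keep the assumption $L\ne F$. For an \'etale $F$-algebra $R$, let $R^+$ be the group of units that are positive in every ordering of a factor of $R$ in which $c<0$. It contains the norms from $R\otimes L$. Let $A^+=\prod_OA_O^+$ be the image of $E^+$ in $A$. If $F$ has no ordering with $c<0$, then $A^+=A$.

\subsection{Fields of Virtual Cohomological Dimension at Most 2}
Writing $I$ for the fundamental ideal of the Witt ring, we consider the condition
\begin{equation}\tag{H}\label{H}
I^3F\text{ and all }I^3E_O\text{ are torsion-free.}
\end{equation}
It holds whenever $F(\sqrt{-1})$ has 2-cohomological dimension at most 2. Indeed, for every finite extension $F'$ of $F$ we then have $I^3F'(\sqrt{-1})=0$, and this implies that $I^3F'$ is torsion-free \cite[\S35]{EKM}. Examples include all fields of cohomological dimension at most 2, all number fields, and all fields of transcendence degree at most 2 over a real closed field.

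We use Pfister's local-global principle, by which a quadratic form whose signatures all vanish is torsion in the Witt ring. We also use Jacobson's theorem that a hermitian form over a quadratic extension is determined by its trace form \cite[Ch.~10]{Sch}. They give the following well-known fact.

\begin{Lma}\label{Lherm}
Assume that $I^3F$ is torsion-free, and let $K=F(\sqrt d)$ be a quadratic field extension. Then a non-degenerate hermitian form over $K/F$ is determined by its rank, its determinant in $F^*/N_{K/F}(K^*)$, and its signatures at the orderings with $d<0$.
\end{Lma}

\begin{proof}
Take two forms with the same invariants. The difference of their trace forms is $\langle1,-d\rangle\otimes q$, where $q$ has even dimension and its discriminant is a norm from $K$. This difference lies in $I^3F$ and has all signatures zero, so it vanishes.
\end{proof}

\begin{Thm}\label{Tcd}
Assume \eqref{H}, and let $[a]\in A(\g,c)$.
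\begin{enumerate}
\item We have $A^+D(a)=D(a)$. Thus $A(\g,c)$ is a union of cosets of $\nu(A^+)$.
\item Suppose that $\g$ is anisotropic over every real closure of $F$ in which $c<0$; this is vacuous if $F$ is not formally real. Then $D(a)=A^+$. The gauge classes of modulus $c$ and of any compatible type $(\tau,s)$ are in bijection with
\[\nu(A^+)\times\bigl(F^*/N(L^*)\bigr)^{e(\tau)}.\]
\end{enumerate}
\end{Thm}

\begin{proof}
By Lemma \ref{LD}(2), statement (1) follows once we show that $A_O^+\subseteq D_O(b)$ for all $O$ and all $b\in E^*$. Let $u\in E_O^+$. If $O$ contains no adjacent nodes, the form
\[\langle1,-c\rangle\otimes\langle1,-b_O\rangle\otimes\langle1,-u\rangle\]
over $E_O$ has all signatures zero, and so is hyperbolic by \eqref{H}. Hence $u$ is a reduced norm of $(c,b_O)_{E_O}$, and Proposition \ref{Pone} applies.

Now let $O$ be a pair of adjacent nodes. We may assume that $E_O\not\simeq L$, since otherwise $A_O$ is trivial. Let $\bG_{O,b}$ be the subgroup of $\bG_b$ that corresponds to $\bG_O$. It is simply connected of outer type $A_2$, relative to the third quadratic subfield $K$ of $E_OL$. Its underlying algebra of degree 3 over $K$ is split by the quadratic extension $KL$, hence is split. So $\bG_{O,b}=\SU(\psi)$ for a hermitian form $\psi$ of rank 3 over $K/F$.

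Let $\xi$ be the cocycle with values in $\bG_{O,b}$ that equals $1$ on $\cG_L$ and $u^{-1}$ elsewhere. It is a coboundary if and only if $u^{-1}=x^{-1}\gamma_b(x)$ for some $x\in\bG_O(L)$, that is, if and only if $[u]\in D_O(b)$. Over each real closure of $F$, the element $u$ is a norm and $\xi$ is trivial. So the twist of $\psi$ by $\xi$ has the same rank, determinant and signatures as $\psi$, and is isometric to $\psi$ by Lemma \ref{Lherm}. The map $H^1(F,\SU(\psi))\to H^1(F,\U(\psi))$ has trivial kernel, because the determinant maps $\U(\psi)(F)$ onto the elements of norm one. Thus $\xi$ is trivial, and (1) is proved.

For (2), let $[b]\in A(\g,c)$. Take an ordering of some $E_O$ with $c<0$, and let $R\subset\fb$ be its real closure. Then $\s_b\otimes R$ is anisotropic. Let $\sigma$ generate $\Gal(\fb/R)$. For every $\beta\in\Gamma$, the element $h_\beta-h_{\rho(\sigma)\beta}$ lies in $\s_b\otimes R$ and has rational eigenvalues, so it is zero. Thus $\rho(\sigma)=1$ and every $b_\beta$ lies in $R$. The element $b_\beta e_\beta+f_\beta$ then lies in $\s_b\otimes R$, and its eigenvalues are integer multiples of $\sqrt{b_\beta}$. Hence $b_\beta<0$ for all $\beta$.

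The non-zero elements listed in Proposition \ref{Pone} are therefore positive in $R$. This shows that $D_O(b)\subseteq A^+$ for all $O$ and all $[b]\in A(\g,c)$. Theorem \ref{Tchain} gives $D(a)\subseteq A^+$, and equality holds by (1). The last statement follows from Theorem \ref{Tmain}.
\end{proof}

If $\rho$ is trivial, then $A^+=(F^+/N(L^*))^\Gamma$, and $\nu$ is given by the Cartan matrix modulo 2. The corank of this matrix is the 2-rank of the weight lattice modulo the root lattice. This gives the following.

\begin{Cor}\label{Ctable}
In the situation of Theorem \ref{Tcd}(2), let $\g$ have rank $\ell$, and assume that $\rho$ is trivial, as it always is in types $A_1$, $B_\ell$, $C_\ell$, $E_7$, $E_8$, $F_4$ and $G_2$. Then only the trivial triple is compatible. The gauge classes of each compatible type are in bijection with $(F^+/N(L^*))^m$, where
\[m=\begin{cases}\ell&\text{for }A_\ell\ (\ell\text{ even}),\ E_6,\ E_8,\ F_4,\ G_2,\\ \ell-2&\text{for }D_\ell\ (\ell\text{ even}),\\ \ell-1&\text{otherwise.}\end{cases}\]
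\end{Cor}

\subsection{Number Fields}
Over $\mathbb R$, with $c<0$, a class in $A$ is a choice of sign at each $\rho$-fixed node. By Proposition \ref{Pone}, a non-trivial move takes a fixed node $\alpha$ with $a_\alpha>0$, and changes the sign at every fixed node $\beta$ for which $\langle\beta,\alpha^\vee\rangle$ is odd. Thus $D(a)$ is found by a finite computation. This also settles number fields, with no assumption of anisotropy. The next statement can be deduced from the Hasse principle for simply connected groups as well.

\begin{Prp}
Let $F$ be a number field and $a,u\in E^*$. Then $[u]\in D(a)$ if and only if the same holds over $F_v$ for each real place $v$ with $c<0$.
\end{Prp}

\begin{proof}
Necessity is clear. Suppose that $u=x_v^*x_v$ at each of these places. The variety $R_{L/F}\bG_L$ is rational, as the big cell shows, so it satisfies weak approximation. Choose $x\in\bG(L)$ close to all $x_v$; if there are no such places, take $x=1$. Then $x^*x$ lies in the big cell, and its $T$-component $t$ satisfies $u/t\in E^+$. By \eqref{gauss} we have $[t]\in D(a)$. Theorem \ref{Tcd}(1), applied to $\s_a$, gives $[u]\in D(a)$.
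\end{proof}

We do not prove such a local-global principle for all fields that satisfy \eqref{H}. Outside the cases above, $A(\g,c)$ is described by Theorem \ref{Tmain}(3).

\section{Special Unitary Lie Algebras}
Let $K=F(\sqrt d)$ be a quadratic field extension, let $(V,\psi)$ be a non-degenerate hermitian space of rank $n\ge2$ over $K/F$, and let $\g=\su(\psi)$. The algebra $\su(n,F,d)$ of \cite{AS} is the case $\psi=\langle1,\ldots,1\rangle$. In the terminology of that paper, a structure is \emph{basic} if $L=F$, \emph{quadratic} if $L=K$, and \emph{twisted} otherwise. Gauge equivalence is taken there with respect to $\U(\psi)(F)$, which gives a finer relation than $G(F)$. We therefore write $\mathcal H(Q)$ for the set of $\U(\psi)(F)$-orbits of structures of modulus $c$ and type $Q$. These are the sets that the cohomologies $H^1_a$, $H^1_d$ and $\overline H^1_c$ of \cite{AS} serve to parametrize.

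For $n\ge3$, the homomorphism $\rho_\g$ has kernel $\Gal(\fb/K)$ and image $\{1,\iota\}$. Hence $\rho$ is trivial in the quadratic case and has kernel $\Gal(\fb/F(\sqrt{cd}))$ in the twisted case. By Lemma \ref{Lstrings}, only the trivial triple is compatible in these two cases, in agreement with \cite{AS}. For $n=2$ there is no other triple.

\begin{Lma}\label{Lborel}
Let $L\ne F$, and let $Q$ be a compatible quadruple with trivial triple. The structures of modulus $c$ and type $Q$ on $\g$ are in $G(F)$-equivariant bijection with the Borel subalgebras of $\g_L$ that are opposite to their Galois conjugates.
\end{Lma}

\begin{proof}
Given such a $\bo$, choose a marked $\phi$ that takes $\bo$ and $\overline\bo$ to $\bo_+$ and $\bo_-$. It is unique up to $H$, which fixes $\Lambda_Q$. So $\phi^{-1}(\lambda\Lambda_Q)$ depends only on $\bo$. By the proof of Proposition \ref{Pexist}, we can choose $\phi$ with $\phi(\g)=\s_a$ for some $a$, so this tensor is a structure on $\g$. Every structure of type $Q$ arises in this way by Proposition \ref{Pdescent}, and it determines $\bo$ by Lemma \ref{Lrigid}.
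\end{proof}

\subsection{The Basic Case}

\begin{Thm}
Basic structures on $\su(\psi)$ exist if and only if $\psi$ has Witt index $\lfloor n/2\rfloor$. In that case the compatible triples are those that commute with $\iota$, and $\mathcal H(Q)$ has exactly one element for every compatible $Q$.
\end{Thm}

\begin{proof}
The condition on $\psi$ says that $\g$ is quasi-split. By Theorem \ref{Tmain}, the structures of type $Q$ then form one $G(F)$-orbit. Every element of $G(F)$ is induced by a similitude of $\psi$ \cite[\S23]{KMRT}, and it is induced by an isometry if the multiplier $\mu$ is a norm from $K$. Since $\mu^n$ is the norm of the determinant, this settles the case of odd $n$.

Let $n=2m$, and fix a structure $\Lambda$ of type $Q$. Its two Borel subalgebras are defined over $F$. They are thus upper and lower triangular in a basis of $V$ in which $\psi$ is anti-diagonal. For any $\mu\in F^*$, the matrix $t=\diag(\mu,\ldots,\mu,1,\ldots,1)$ with $m$ entries $\mu$ is a similitude with multiplier $\mu$. All simple roots except the middle one, $\alpha_m$, take the value 1 on $t$. Since $\iota$ commutes with $\tau$ and fixes $\alpha_m$, it fixes the string of $\alpha_m$ pointwise. That string is therefore $\{\alpha_m\}$. Hence $t$ lies in $C_\tau$ and fixes $\Lambda$, so the $G(F)$-orbit of $\Lambda$ equals its $\U(\psi)(F)$-orbit.
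\end{proof}

\begin{Rk}
For the trivial triple and odd $n$, the answer $F^*/N_{K/F}(K^*)$ is stated in Section 6.2 of the first arXiv version of \cite{AS}. The parameter $a$ used there is in fact determined modulo norms, as one sees by taking determinants in the equation $Y^*Y=SD(a)$ of that paper.
\end{Rk}

\subsection{The Quadratic Case}
Here $\g_L=\sll(V)$. Its Borel subalgebras correspond to full flags $(V_i)$ in $V$, and Galois conjugation sends $(V_i)$ to $(V_{n-i}^\perp)$. The flags that are opposite to their conjugates correspond to the ordered orthogonal decompositions of $V$ into lines. By Lemma \ref{Lborel}, for each compatible $Q$ we may thus identify
\[\mathcal H(Q)=\{(b_1,\ldots,b_n)\in(F^*/N(K^*))^n:\langle b_1,\ldots,b_n\rangle\simeq\psi\},\]
which for $\su(n,F,d)$ is the description in \cite{AS}. The following result gives the exact range of validity of the closed formulas of that paper.

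\begin{Thm}\label{Tquad}
Let $\g=\su(n,F,d)$, $L=K$, and let $Q$ be compatible. Forgetting $b_n$ defines an injection
\[\mathcal H(Q)\to(F^+/N(K^*))^{n-1}.\]
For $n\ge3$, it is bijective if and only if every $u\in F^+$ is a reduced norm of $(d,-v)_F$ for every $v\in F^+$. For $n=2$, it is bijective if and only if this holds with $v=1$. In particular, it is bijective whenever $I^3F$ is torsion-free.
\end{Thm}

\begin{proof}
The $b_i$ are sums of norms, so they lie in $F^+$. Their product is a norm, which gives injectivity. The non-zero reduced norms of $(d,-v)_F$ are the non-zero values of the hermitian form $\langle1,v\rangle$, and $u$ is such a value if and only if $\langle u,uv\rangle\simeq\langle1,v\rangle$. This proves the claim for $n=2$.

Let $n\ge3$. If the map is bijective, then for $u,v\in F^+$ the forms $\langle u,uv,v,1,\ldots,1\rangle$ and $\langle1,v,v,1,\ldots,1\rangle$ are both isometric to $\psi$. Witt cancellation gives $\langle u,uv\rangle\simeq\langle1,v\rangle$. Conversely, the condition implies $\langle v,w\rangle\simeq\langle1,vw\rangle$ for all $v,w\in F^+$. By induction, $\langle b_1,\ldots,b_n\rangle\simeq\langle1,\ldots,1,b_1\cdots b_n\rangle$ for all $b_i\in F^+$, and surjectivity follows. The last statement follows from Lemma \ref{Lherm}.
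\end{proof}

\begin{Rk}
Let $F=\mathbb R(X_1,\ldots,X_m)$ and $d=-1$. The condition with $v=1$ says that every sum of squares in $F$ is a sum of four squares. This is false for $m\ge3$: some positive polynomial $f(X_1,X_2)$ is not a sum of three squares of rational functions \cite{CEP}, and then $f+X_3^2$ is not a sum of four squares by Cassels' theorem \cite[Ch.~4]{Sch}. The restriction to two variables in \cite{AS} is therefore necessary, for every $n$.
\end{Rk}

\subsection{The Twisted Case}
Put $M=KL$, $K'=F(\sqrt{cd})$ and $m=\lfloor n/2\rfloor$. Let $\gamma$ and $\eta$ generate $\Gal(M/K)$ and $\Gal(M/L)$, so that $\gamma\eta$ generates $\Gal(M/K')$. For $b\in K'^*$, define a hermitian form of rank 2 on the $K$-space $M$ by
\[\psi_b(x,y)=\Tr_{M/K}\bigl(b\,x\,\gamma\eta(y)\bigr).\]
In the basis $1,\sqrt{cd}$, it has the same matrix as the quadratic form $x\mapsto\Tr_{K'/F}(bx^2)$ on $K'$. Its determinant is $4cd\,N_{K'/F}(b)$.

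\begin{Thm}\label{Ttwist}
Let $L\neq F,K$, and let $Q$ be compatible. Over any field $F$ of characteristic zero, $\mathcal H(Q)$ is in bijection with
\[\{(b_1,\ldots,b_m)\in(K'^*/N(M^*))^m:\ \psi_{b_1}\perp\cdots\perp\psi_{b_m}\text{ embeds isometrically in }\psi\}.\]
\end{Thm}

\begin{proof}
Extend $\psi$ to a hermitian form over $M/L$ on $V\otimes_FL$, linear in the first variable. The Borel subalgebras of $\g_L$ correspond to the full flags $(V_i)$ of $M$-subspaces with $V_i^\perp=V_{n-i}$, and Galois conjugation is induced by $\gamma$. Such a flag is opposite to its conjugate if and only if the spaces $\ell_i=V_i\cap\gamma V_{n+1-i}$ are lines with direct sum $V\otimes L$. By Lemma \ref{Lborel}, the structures of type $Q$ thus correspond to the decompositions of $V\otimes L$ into lines $\ell_1,\ldots,\ell_n$ such that
\[\gamma\ell_i=\ell_{n+1-i},\qquad \psi(\ell_i,\ell_j)=0\quad\text{for }i+j\ne n+1.\]

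For $i\le m$, choose $v_i\in\ell_i\setminus\{0\}$ and put $b_i=\psi(v_i,\gamma v_i)\neq0$. Then $\gamma(b_i)=\psi(\gamma v_i,v_i)=\eta(b_i)$, so $b_i\in K'^*$. Rescaling $v_i$ multiplies $b_i$ by an arbitrary norm from $M$. The map $x\mapsto xv_i+\gamma(xv_i)$ is an isometric embedding of $\psi_{b_i}$ in $(V,\psi)$, and the images for different $i$ are orthogonal.

Conversely, $\psi_b$ is the space of $\gamma$-fixed points in an $M$-plane with an isotropic basis $v,\gamma v$ whose scalar product is $b$. So every embedding of $\psi_{b_1}\perp\cdots\perp\psi_{b_m}$ in $\psi$ arises from vectors $v_1,\ldots,v_m$ as above. For odd $n$, the middle line is the orthogonal complement of the others. By Witt's theorem, any two embeddings differ by an element of $\U(\psi)(F)$. Hence the classes of the $b_i$ are a complete invariant of the orbit.
\end{proof}

\begin{Cor}
Let $\g=\su(n,F,d)$, let $L$ and $Q$ be as in Theorem \ref{Ttwist}, and assume that $I^3F$ is torsion-free. If $F$ has an ordering with $d<0<c$, then $\mathcal H(Q)$ is empty. Otherwise:
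\begin{enumerate}
\item if $n=2m+1$, then $\mathcal H(Q)$ is in bijection with $(K'^+/N(M^*))^m$;
\item if $n=2m$, then $\mathcal H(Q)$ is in bijection with the set of $(b_i)\in(K'^+/N(M^*))^m$ such that $(cd)^mN_{K'/F}(b_1\cdots b_m)\in N_{K/F}(K^*)$.
\end{enumerate}
\end{Cor}

\begin{proof}
At an ordering with $d<0$, the form $\psi_b$ is positive definite if and only if $cd>0$ and $b$ is positive in both extensions of the ordering to $K'$. This gives the first claim, and shows that the $b_i$ must lie in $K'^+$. For even $n$, Lemma \ref{Lherm} leaves only the condition on the determinant, which is the one stated. For odd $n$, let $b_0$ be the determinant of $\psi_{b_1}\perp\cdots\perp\psi_{b_m}$. Adding $\langle b_0\rangle$ gives a form of rank $n$ and determinant 1 that is positive definite at every ordering with $d<0$. By Lemma \ref{Lherm}, it is isometric to $\psi$.
\end{proof}

\end{document}
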